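\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint,enumerate}
\usepackage[title]{appendix}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ga}{\mathfrak a}
\newcommand{\GA}{\mathfrak A}
\newcommand{\gk}{\mathfrak k}
\newcommand{\KK}{\mathfrak K}
\newcommand{\RCD}{\mathsf{RCD}}
\newcommand{\CD}{\mathsf{CD}}
\newcommand{\MCP}{\mathsf{MCP}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\Mq}{\mathsf M_q}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{\mathsf{vol}}

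\begin{document}

\title{Gaussian Volume Functional and Distributional\\ Scalar Curvature: the Sharp Sobolev Range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the curvature functional of Flaim, Hupp and Sturm equals the total distributional scalar curvature for every uniformly elliptic $W^{1,p}$ metric on a closed $n$-manifold, provided that $p\ge2$ and $p>n-1$. This range is optimal: for any other exponent, the functional is $-\infty$ for a generic continuous $W^{1,p}$ metric. Under a synthetic lower Ricci bound, continuous $W^{1,2}$ metrics are admissible in every dimension.

The identity is local and has a time-dependent version. It characterizes lower scalar curvature bounds, Einstein metrics and Ricci flows of Sobolev regularity.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
Scalar curvature can be computed from two derivatives of the metric tensor, or read off from the volume of small balls. Each description leads to a weak notion. The first gives a distribution $R_g$, defined whenever $g$ and $g^{-1}$ are bounded and $g\in W^{1,2}$ \cite{GT,LM,LL}. The second needs only a distance $d$ and a measure $m$. Kapovitch, Lytchak and Petrunin \cite{KLP} defined the \emph{mm-curvature}, up to normalization, as the weak limit of $\kappa_r\,m$, where
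\[
\kappa_r(x):=\frac{6(n+2)}{r^2}\Big(1-\frac{m(B_r(x))}{\omega_nr^n}\Big).
\]
Flaim, Hupp and Sturm \cite{FHS} introduced the Gaussian volume functional and its integral,
\[
\ga_s(x):=(12\pi s)^{-n/2}\int e^{-\frac{d^2(x,y)}{12s}}\,m(dy),\qquad \GA_s:=\int\ga_s\,dm,
\]
and the \emph{curvature functional} $\KK:=\liminf_{s\searrow0}\frac1s(\GA_0-\GA_s)$. They used it to single out Einstein metrics among spaces with a lower Ricci bound, and Ricci flows among super-Ricci flows.

It is natural to ask when the two notions agree. In \cite{FHS} the identity $\KK=\pair{R_g}{1}$ is obtained for smooth metrics and, by an analysis of Jacobi fields across the interface, for the Lipschitz gluing of two smooth manifolds along their boundary. For two-dimensional cones, $\KK$ differs from the Gauss--Bonnet value, as does the mm-curvature \cite{KLP}. More recently, Wang and Wang \cite{WW} proved for $C^1$ metrics that $R_g\ge\sigma$ implies $\liminf_{r\searrow0}\kappa_r\ge\sigma$ everywhere. They also gave a continuous Sobolev metric for which this fails at one point.

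In Section \ref{sec:main} we answer the question for all Sobolev exponents. Let $g$ be a uniformly elliptic, possibly discontinuous, $W^{1,p}$ metric on a closed $n$-manifold.
\begin{itemize}
\item If $p\ge2$ and $p>n-1$, then $\kappa_r\,m$ and $\frac1s(1-\ga_s)\,m$ converge to $R_g$ as distributions. In particular
\[
\KK=\pair{R_g}{1},
\]
see Theorem \ref{thm:main}. This covers all Lipschitz metrics. The same holds for continuous $W^{1,2}$ metrics that satisfy the measure contraction property $\MCP(K,n)$. For an arbitrary $W^{1,2}$ metric one inequality remains true.
\item If $p<2$ or $p\le n-1$, then $\KK=-\infty$ for a generic continuous $W^{1,p}$ metric, see Theorem \ref{thm:sharp}. Thus the identity holds on the whole class where $R_g$ is defined if and only if $n=2$.
\item In the admissible range, the mm-curvature exists if and only if $R_g$ is a measure. In that case the pointwise slope of $\ga_s$ is the density of the absolutely continuous part of $R_g$. Moreover, $R_g\ge\sigma$ is equivalent to $(\kappa_r-\sigma)^-\to0$ in $L^1$, see Theorem \ref{thm:measure}.
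\end{itemize}
In Section \ref{sec:examples} we recover the gluing formula of \cite{FHS} in a localized form, and we treat cones, surfaces and Einstein metrics. Section \ref{sec:time} extends the characterization of Ricci flows to Sobolev metrics. All our spaces are manifolds with a Sobolev metric tensor; we do not determine the structure of a general $\RCD$ space with minimal $\KK$.

The proof starts from an idea of \cite{WW}: in coordinates where the first derivatives of $g$ vanish at $x$, the quantity $\kappa_r(x)$ is close to the pairing of $R_g$ with an explicit radial weight. There the error is controlled by the $C^1$ norm, through the geodesic equation. We bound it by $L^p$ averages of $\nabla g$, using only the minimality of geodesics, and then show that the weights can be averaged over $x$ with a uniform $W^{1,2}$ bound. The exponent $n-1$ enters through a trace inequality on curves; it also appears in the work of Dong, Li and Xu \cite{DLX} on distance functions of $W^{1,p}$ metrics. Under $\MCP$ we replace the trace inequality by a maximal function argument in the style of Crippa and De Lellis \cite{CDL}. For $n\ge3$ the counterexamples use thin shortcuts, a familiar device, see for instance \cite{LNN}. The two longer proofs are given in the appendix.

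\section{The Gaussian volume functional and distributional scalar curvature}\label{sec:main}

\subsection{Sobolev metrics}
Throughout, $M$ is a closed connected smooth manifold of dimension $n\ge2$, $g_0$ is a smooth reference metric, and $1\le p<\infty$. In a chart, $\nabla$ and $|\cdot|$ are Euclidean, and $D_r$ is the Euclidean ball of radius $r$ around $0$. The volume of $D_1$ is $\omega_n$.

\begin{definition}
A \emph{$W^{1,p}$ metric} is a symmetric $2$-tensor $g$ of class $W^{1,p}$ with $\Lambda^{-1}g_0\le g\le\Lambda g_0$ a.e.\ for some $\Lambda\geq1$. We put $m=\vol_g$, $|M|=m(M)$ and
\[
d(x,y)=d_g(x,y):=\sup\{u(y)-u(x):\ u\text{ Lipschitz},\ |du|_g\le1\text{ a.e.}\}.
\]
For sequences and families of metrics we always require a common $\Lambda$.
\end{definition}

If $g$ is continuous, $d_g$ is the usual length distance, and minimizing geodesics $\gamma:[0,1]\to M$ satisfy $|\dot\gamma|_g=d_g(\gamma_0,\gamma_1)$ a.e., see \cite{Bur}. In general, the class of admissible functions $u$ is closed under maxima and uniform limits, so it contains $d_g(x,\cdot)$. Moreover,
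\begin{equation}\label{eq:usc}
g_j\to g\ \text{ a.e.}\qquad\Longrightarrow\qquad\limsup_{j}d_{g_j}\le d_g .
\end{equation}
Indeed, if a subsequence of $u_j=d_{g_j}(x,\cdot)$ converges uniformly to $u$, then $g_j^{-1/2}\nabla u_j\to g^{-1/2}\nabla u$ weakly$^*$ in $L^\infty$. Hence $u$ is admissible for $g$.

For a $W^{1,2}$ metric and $\psi\in L^\infty\cap W^{1,2}$ supported in a chart, the scalar curvature distribution is given by
\begin{equation}\label{eq:R}
\pair{R_g}{\psi}:=\int\big(-V\cdot\nabla\psi+Q\psi\big)\,dy,
\end{equation}
where
\[
V^k=\sqrt{\det g}\,\big(g^{ij}\Gamma^k_{ij}-g^{ik}\Gamma^j_{ij}\big),\qquad
Q=\sqrt{\det g}\;g^{ij}\big(\Gamma^k_{il}\Gamma^l_{jk}-\Gamma^k_{ij}\Gamma^l_{kl}\big).
\]
For smooth $g$ this is $\int R\psi\,dm$. If $g_j\to g$ in $W^{1,2}$, then $V_j\to V$ in $L^2$ and $Q_j\to Q$ in $L^1$. Therefore
\begin{equation}\label{eq:cont}
\pair{R_{g_j}}{\psi_j}\to\pair{R_g}{\psi}\qquad\text{if }\ \psi_j\rightharpoonup\psi\text{ in }W^{1,2},\quad \sup_j\|\psi_j\|_\infty<\infty .
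\end{equation}
By smoothing $g$ we see that \eqref{eq:R} does not depend on the chart, so it extends to all $\psi\in L^\infty\cap W^{1,2}(M)$. We also use \eqref{eq:R} for unbounded $\psi\ge0$ when the integral converges absolutely. It is then the limit of the pairings with $\min(\psi,T)$ as $T\to\infty$.

\subsection{Scalar curvature}
Let $\ga_0$ and $\GA_0$ denote the limits of $\ga_s$ and $\GA_s$ as $s\searrow0$, whenever they exist. The pointwise slope of \cite{FHS} is $\gk:=\liminf_{s\searrow0}\frac1s(\ga_0-\ga_s)$. Put $\gk_s:=\frac1s(1-\ga_s)$. Writing $e^{-d^2/12s}=\int_d^\infty\frac r{6s}e^{-r^2/12s}dr$ and using Fubini's theorem, we get
\begin{equation}\label{eq:avg}
\gk_s(x)=\int_0^\infty\kappa_{\lambda\sqrt s}(x)\,\nu(d\lambda),
\end{equation}
where $\nu$ is the probability measure with density proportional to $\lambda^{n+3}e^{-\lambda^2/12}$. Note also that $|\kappa_r|\le Cr^{-2}$ for all $r>0$.

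\paragraph{Assumptions:} We consider the following two alternatives.
\begin{itemize}
\item[(A)] $g$ is a $W^{1,p}$ metric with $p\ge2$ and $p>n-1$.
\item[(B)] $g$ is a continuous $W^{1,2}$ metric, and $(M,d,m)$ satisfies $\MCP(K,n)$ in the sense of \cite{Ohta} for some $K\in\R$. In this case we put $p=2$.
\end{itemize}
The conditions $\CD(K,n)$ and $\RCD(K,n)$ imply $\MCP(K,n)$ \cite{Raj}. We use the latter only in the following form. There is $r_0=r_0(n,K)>0$ such that for every $x$ and every Borel set $U\subset B_{r_0}(x)$ there is a measure $\Pi$ on minimizing geodesics $\gamma:[0,1]\to M$ starting at $x$ with
\begin{equation}\label{eq:mcp}
(e_1)_*\Pi=m|_U,\qquad (e_t)_*\Pi\le2t^{-n}m\quad(0<t\le1),\qquad\text{where } e_t(\gamma)=\gamma_t .
\end{equation}

\begin{theorem}\label{thm:main}
Let $\phi\in L^\infty\cap W^{1,2}(M)$.
\begin{enumerate}[(i)]
\item Under (A) or (B),
\[
\lim_{r\searrow0}\int\phi\,\kappa_r\,dm=\lim_{s\searrow0}\int\phi\,\gk_s\,dm=\pair{R_g}{\phi}.
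\]
In particular $\GA_s=|M|-s\pair{R_g}{1}+o(s)$ and $\KK=\pair{R_g}{1}$.
\item Under (A), let $g_j\to g$ in $W^{1,p}$, let $\phi_j\to\phi$ in $W^{1,2}$ with $\sup_j\|\phi_j\|_\infty<\infty$, and let $r_j,s_j\searrow0$. Then $\int\phi_j\kappa^{g_j}_{r_j}\,d\vol_{g_j}$ and $\int\phi_j\gk^{g_j}_{s_j}\,d\vol_{g_j}$ converge to $\pair{R_g}{\phi}$.
\item For every $W^{1,2}$ metric and $\phi\ge0$, the upper limits of the two integrals in (i) are at most $\pair{R_g}{\phi}$.
\end{enumerate}
\end{theorem}

The range of exponents in (A) cannot be enlarged, even for continuous metrics. Note that the continuous $W^{1,p}$ metrics form an open subset of a Banach space, with norm $\|\cdot\|_{C^0}+\|\cdot\|_{W^{1,p}}$.

\begin{theorem}\label{thm:sharp}
If $p<2$ or $p\le n-1$, then $\KK=-\infty$ on a dense $G_\delta$ subset of the space of continuous $W^{1,p}$ metrics on $M$.
\end{theorem}

For the proof see Appendix \ref{app:sharp}. In the next statement, a \emph{Lebesgue point} is a point $x$ where, in a chart,
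\[
\fint_{D_\tau}\big(|g(x+z)-g(x)|^p+|\nabla g(x+z)-\nabla g(x)|^p\big)\,dz\to0\qquad\text{as }\tau\searrow0 .
\]
Almost every point has this property, and every point has it if $g\in C^1$.

\begin{theorem}\label{thm:measure}
Assume (A) or (B).
\begin{enumerate}[(i)]
\item $R_g$ is a signed Radon measure if and only if $\sup_{r>0}\|\kappa_r\|_{L^1}<\infty$. In this case $\kappa_rm$ and $\gk_sm$ converge to $R_g$ weakly as measures. If $R_g=fm+R_g^{\rm sing}$ is the Lebesgue decomposition, then
\[
\gk=\lim_{r\searrow0}\kappa_r=f\quad\text{a.e.},\qquad\KK=\int\gk\,dm+R_g^{\rm sing}(M).
\]
\item For $\sigma\in\R$, we have $R_g\ge\sigma m$ if and only if $(\kappa_r-\sigma)^-\to0$ in $L^1$. In this case $\liminf_{r\searrow0}\kappa_r(x)\ge\sigma$ at every Lebesgue point $x$.
\end{enumerate}
\end{theorem}

\subsection{The volume of a small ball}
We use the weight of \cite{WW}, normalized to have integral one:
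\[
w(y):=\frac{3(n+2)}{(n-1)\omega_n}\int_{|y|}^1(\tau^{2-n}-\tau)\,d\tau\quad\text{for }|y|\le1,\qquad w(y):=0\quad\text{for }|y|>1 .
\]
Put $w_r(y)=r^{-n}w(y/r)\geq 0$. The gradient of $w_r$ is locally Lipschitz on $\R^n\setminus\{0\}$, and
\begin{equation}\label{eq:w}
w_r+r|\nabla w_r|+r|y|\,|\nabla^2w_r|\le Cr^{-2}|y|^{2-n}.
\end{equation}

\begin{proposition}\label{prop:ball}
For $p\ge2$ and $\Lambda\ge1$ there are constants $C_0,C$, depending only on $n,p,\Lambda$, with the following property. Let $g$ be a $W^{1,p}$ metric. Take a chart centred at $x$ whose image contains $D_{C_0r}$ and in which $\Lambda^{-1}\Id\le g\le\Lambda\,\Id$. Assume that $\fint_{D_\tau}|g-\Id|\to0$ as $\tau\searrow0$, and that
\[
\E:=\frac1r\int_0^{C_0r}\Big(\fint_{D_\tau}|\nabla g|^p\Big)^{2/p}d\tau<\infty .
\]
Then $\pair{R_g}{w_r}$ converges absolutely and $\kappa_r(x)\le\pair{R_g}{w_r}+C\E$. If (A) holds, or if (B) holds and $r$ is small in terms of $n,K,\Lambda$, then
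\[
\big|\kappa_r(x)-\pair{R_g}{w_r}\big|\le C\E .
\]
\end{proposition}

The proof is in Appendix \ref{app:ball}. We now construct charts in which $\E$ is small.

Fix a chart in which $\Lambda^{-1}\Id\le g\le\Lambda\,\Id$, and a compact subset $Z$ of it. Given a matrix $G$ with the same bounds and an array $J=(J_{kij})$, symmetric in $i,j$, put
\[
\Gamma^l_{ij}=\tfrac12G^{lk}(J_{ijk}+J_{jik}-J_{kij}),\qquad\Phi_{G,J}(z)=G^{1/2}\big(z+\tfrac12\Gamma(z,z)\big).
\]
The pullback of the Euclidean metric under $\Phi_{G,J}$ is
\begin{equation}\label{eq:pull}
G_{ij}+J_{kij}z^k+G_{ab}\Gamma^a_{ki}\Gamma^b_{lj}z^kz^l .
\end{equation}
Let $C_0$ be the constant of Proposition \ref{prop:ball} for the ellipticity constant $2\Lambda^2$, and put $C_1=2\sqrt\Lambda\,C_0$. If $r$ is small and $|J|\le r^{-1/4}$, then $\Phi_{G,J}$ is a uniformly bi-Lipschitz diffeomorphism from $D_{C_1r}$ onto a set containing $D_{C_0r}$.

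For a Lebesgue point $x\in Z$, put $J_r(x)=\nabla g(x)$ if $|\nabla g(x)|\le r^{-1/4}$, and $J_r(x)=0$ otherwise. Define
\begin{align*}
w_{x,r}(y)&:=w_r\big(\Phi_{g(x),J_r(x)}(y-x)\big)\quad\text{if }|y-x|<C_1r,\qquad w_{x,r}(y):=0\quad\text{otherwise},\\
H_r(x,z)&:=|\nabla g(x+z)-J_r(x)|+|J_r(x)|\,|g(x+z)-g(x)|+|J_r(x)|^2|z|,\\
\E_r(x)&:=\frac1r\int_0^{C_1r}\Big(\fint_{D_\tau}H_r(x,z)^p\,dz\Big)^{2/p}d\tau .
\end{align*}

\begin{lemma}\label{lem:error}
Under (A) or (B), for small $r$ and all Lebesgue points $x\in Z$,
\begin{equation}\label{eq:local}
\big|\kappa_r(x)-\pair{R_g}{w_{x,r}}\big|\le C\E_r(x).
\end{equation}
For every $W^{1,2}$ metric, with $p=2$, we have $\kappa_r(x)\le\pair{R_g}{w_{x,r}}+C\E_r(x)$. In all cases $\E_r\to0$ at every Lebesgue point and in $L^1(Z)$. The convergence in $L^1$ is uniform on compact sets of metrics in $W^{1,p}$.
\end{lemma}

\begin{proof}
Write $\Phi=\Phi_{g(x),J_r(x)}$, and let $\tilde g$ be the metric in the chart $y\mapsto\Phi(y-x)$. Then $\tilde g-\Id$ is the push-forward under $\Phi$ of the difference between $g(x+\cdot)$ and \eqref{eq:pull}. Since $|\nabla^2\Phi|\le C|J_r(x)|$, this gives
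\[
|\nabla\tilde g|(\Phi(z))\le CH_r(x,z).
\]
Both inequalities now follow from Proposition \ref{prop:ball}. The pairing converges absolutely in both charts, and its two values agree by truncation.

At a Lebesgue point we have $J_r(x)=\nabla g(x)$ for small $r$, hence $\E_r(x)\to0$. Next, for $|z|\le C_1r$, the norm of $H_r(\cdot,z)$ in $L^p(Z)$ is at most
\[
\|\nabla g(\cdot+z)-\nabla g\|_{L^p(Z)}+\|\nabla g\|_{L^p(Z\cap\{|\nabla g|>r^{-1/4}\})}+Cr^{3/4}\|g\|_{W^{1,p}}+Cr^{1/2}.
\]
This tends to zero uniformly on compact sets of metrics. Since $p\ge2$, H\"older's inequality gives $\int_Z\E_r\le C\sup_{|z|\le C_1r}\|H_r(\cdot,z)\|^2_{L^p(Z)}$.
\end{proof}

The gradient of a single weight has $L^1$ norm of order $1/r$. After averaging over the centres, a cancellation removes this factor.

\begin{lemma}\label{lem:average}
Let $g$ be a $W^{1,2}$ metric, and let $\phi\in L^\infty\cap W^{1,2}$ be supported in $Z$. For small $r$, the function $\psi_r(y):=\int\phi(x)\,w_{x,r}(y)\,m(dx)$ satisfies
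\[
\|\psi_r\|_\infty\le C,\qquad\|\psi_r-\phi\|_{L^2}+r\|\nabla\psi_r\|_{L^2}\le Cr\big(\|\phi\|_{W^{1,2}}+\|g\|_{W^{1,2}}\big).
\]
The constant depends only on the chart, on $\Lambda$, on $C_0$ and on a bound for $\|\phi\|_\infty$.
\end{lemma}

\begin{proof}
For $\beta=(c,G)$ with $|c|\le\|\phi\|_\infty$ and $\Lambda^{-1}\Id\le G\le\Lambda\,\Id$, for $|J|\le r^{-1/4}$ and for $z\in D_{C_1r}$, put
\[
\Psi(\beta,J,z)=c\sqrt{\det G}\;w_r(\Phi_{G,J}(z)).
\]
The parameters $(\beta,J)$ range over a convex set. On this set $|\Phi_{G,J}(z)|\ge|z|/C$, and
\[
|\partial_G\Phi|+|z|\,|\partial_G\nabla_z\Phi|\le C|z|,\qquad|\partial_J\Phi|+|z|\,|\partial_J\nabla_z\Phi|\le C|z|^2 .
\]
So \eqref{eq:w} and the mean value theorem give
\begin{multline*}
|\Psi(\beta,J,z)-\Psi(\beta',0,z)|+r|\nabla_z\Psi(\beta,J,z)-\nabla_z\Psi(\beta',0,z)|\\
\le Cr^{-2}|z|^{2-n}\big(|\beta-\beta'|+r|J|\big).
\end{multline*}
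Now let $\beta(x)=(\phi(x),g(x))$. Then $\psi_r(y)$ and $\nabla\psi_r(y)$ are the integrals in $z$ of $\Psi$ and $\nabla_z\Psi$, evaluated at $(\beta(y-z),J_r(y-z),z)$. On the other hand,
\[
\int\Psi(\beta(y),0,z)\,dz=\phi(y),\qquad\int\nabla_z\Psi(\beta(y),0,z)\,dz=0 .
\]
Subtracting, we obtain
\[
|\psi_r-\phi|(y)+r|\nabla\psi_r|(y)\le C\int_{D_{C_1r}}\frac{|z|^{2-n}}{r^2}\big(|\beta(y-z)-\beta(y)|+r|J_r(y-z)|\big)\,dz .
\]
The kernel $r^{-2}|z|^{2-n}$ has bounded integral over $D_{C_1r}$, which gives the $L^\infty$ bound. The $L^2$ bound follows from Minkowski's inequality, from $\|\beta(\cdot-z)-\beta\|_{L^2}\le|z|\,\|\nabla\beta\|_{L^2}$, and from $|J_r|\le|\nabla g|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We treat (i) and (ii) together, taking constant sequences $g_j$ and $\phi_j$ for (i). By a partition of unity we may assume that all $\phi_j$ are supported in a set $Z$ as above. Multiply \eqref{eq:local}, for the metric $g_j$, by $\phi_j$ and integrate. By \eqref{eq:w}, Fubini's theorem applies to both terms of \eqref{eq:R}, and we get
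\begin{equation}\label{eq:integrated}
\Big|\int\phi_j\,\kappa_r^{g_j}\,d\vol_{g_j}-\pair{R_{g_j}}{\psi_{j,r}}\Big|\le C\int_Z\E^{g_j}_r .
\end{equation}
Here $\psi_{j,r}$ is the function of Lemma \ref{lem:average} for $g_j$ and $\phi_j$. For $r=r_j$ the right-hand side tends to zero by Lemma \ref{lem:error}. By Lemma \ref{lem:average}, the functions $\psi_{j,r_j}$ are uniformly bounded and converge to $\phi$ weakly in $W^{1,2}$. So \eqref{eq:cont} proves the statements about $\kappa_r$.

The two lemmas and \eqref{eq:integrated} also bound $\int\phi_j\kappa_r^{g_j}d\vol_{g_j}$ uniformly in $j$ for small $r$. For the other values of $r$ we have $|\kappa_r|\le Cr^{-2}$. The statements about $\gk_s$ follow from \eqref{eq:avg} by dominated convergence.

For (iii) we argue in the same way, using the one-sided estimate of Lemma \ref{lem:error} and then Fatou's lemma in \eqref{eq:avg}.
\end{proof}

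\begin{proof}[Proof of Theorem \ref{thm:measure}]
We record two properties of the weights. By \eqref{eq:w},
\begin{equation}\label{eq:majorant}
0\le w_{x,r}(y)\le Cr^{-2}|x-y|^{2-n}\,\mathbf 1_{\{|x-y|<C_1r\}} .
\end{equation}
Also, $\int w_{x,r}\,dm=\int w_r\sqrt{\det\tilde g}\,dy\to1$ at every Lebesgue point, with $\tilde g$ as in the proof of Lemma \ref{lem:error}.

(i) If $\|\kappa_r\|_{L^1}$ is bounded, then $|\pair{R_g}{\phi}|\le C\|\phi\|_\infty$ by Theorem \ref{thm:main}, so $R_g$ is a measure.

Conversely, let $R_g$ be a measure. By mollification, $\pair{R_g}{\psi}=\int\psi\,dR_g$ for Lipschitz $\psi$. By truncation, the same holds for $\psi=w_{x,r}$ whenever $\int w_{x,r}\,d|R_g|<\infty$. Now \eqref{eq:local} and \eqref{eq:majorant} give $\|\kappa_r\|_{L^1}\le C|R_g|(M)+o(1)$. Together with \eqref{eq:avg} and Theorem \ref{thm:main}, this yields the weak convergence.

For a.e.\ $x$ we have $|R_g-f(x)m|(x+D_\tau)=o(\tau^n)$. At such a point, \eqref{eq:majorant} and a dyadic decomposition give $\int w_{x,r}\,d|R_g-f(x)m|\to0$. Hence $\kappa_r(x)\to f(x)$ a.e. By \eqref{eq:avg} it follows that $\ga_0=1$ and $\gk=f$ a.e.

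(ii) If $R_g\ge\sigma m$, then \eqref{eq:local} gives $\kappa_r(x)\ge\sigma\int w_{x,r}\,dm-C\E_r(x)$. The integral is uniformly bounded and tends to $1$ at Lebesgue points. So Lemma \ref{lem:error} gives both conclusions. The converse follows from Theorem \ref{thm:main}.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Lipschitz gluings}
Every Lipschitz metric satisfies (A). In particular, we obtain the gluing theorem of \cite{FHS} as a statement about measures.

\begin{corollary}
Let $M$ be obtained by gluing two smooth compact Riemannian manifolds along an isometry of their boundaries, with interface $\Sigma$. Let $(n-1)H_i$ be the traces of the two second fundamental forms with respect to the outer normals. Then, weakly as measures,
\[
\gk_s\,m\ \rightharpoonup\ R\,m|_{M\setminus\Sigma}+2(n-1)(H_1+H_2)\,\mathcal H^{n-1}|_\Sigma .
\]
\end{corollary}

\begin{proof}
In Fermi coordinates $g=dt^2+h_t$, with the first manifold given by $t\le0$. The $t$-component of $V$ is $-\sqrt{\det h_t}\;\tr_{h_t}\partial_th_t$. The trace equals $2(n-1)H_1$ at $t=0^-$ and $-2(n-1)H_2$ at $t=0^+$. Integration by parts in \eqref{eq:R} shows that $R_g$ is the stated measure, and Theorem \ref{thm:measure} applies.
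\end{proof}

\subsection{Cones and surfaces}
A cone $dr^2+r^2h$ over a sphere $(S^{n-1},h)$ is uniformly elliptic in Cartesian coordinates, and $|\nabla g|\le C/r$. So it is of class $W^{1,p}$ for every $p<n$. For $n\ge3$, assumption (A) holds with $n-1<p<n$. The flux of $V$ through $\partial D_\eps$ is $O(\eps^{n-2})$, so the tip does not contribute to $\KK$, in agreement with \cite{FHS}. For $n=2$ the cone just misses (A). The discrepancy with the Gauss--Bonnet formula found in \cite{KLP,FHS} disappears at the exponent $p=2$.

\begin{corollary}
Every $W^{1,2}$ metric on a closed surface satisfies $\KK=4\pi\chi(M)$.
\end{corollary}

\begin{proof}
Assumption (A) holds, and $\pair{R_g}{1}=4\pi\chi(M)$ by smoothing and \eqref{eq:cont}.
\end{proof}

\subsection{RCD spaces and Einstein metrics}
Let $g$ be a $W^{1,2}$ metric, and let $T$ be a symmetric contravariant $2$-tensor of class $L^\infty\cap W^{1,2}$. One defines $\pair{\Ric_g}{T}$ from $\int\Ric_{ij}T^{ij}\,dm$ by one integration by parts in charts. Then $\pair{\Ric_g}{\phi g^{-1}}=\pair{R_g}{\phi}$. For a symmetric tensor $h\in L^1$, we say that $\Ric_g+h\ge0$ \emph{in distributions} if its pairing with $T$ is nonnegative whenever $T\ge0$ and the tensor density $T\sqrt{\det g}$ is smooth. It suffices to test with the densities $X\otimes X\,\omega$, where $X$ is a smooth vector field and $\omega\ge0$ is a smooth density.

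\begin{lemma}\label{lem:trace}
If $\Ric_g+h\ge0$ in distributions, then $\pair{R_g}{1}+\int\tr_gh\,dm\ge0$. Equality holds if and only if $\Ric_g+h=0$.
\end{lemma}

\begin{proof}
Put $S=\Ric_g+h$. Mollifying $T\sqrt{\det g}$ in charts, we see that $\pair{S}{T}\ge0$ for all $T\ge0$ of class $L^\infty\cap W^{1,2}$. The choice $T=g^{-1}$ gives the inequality. Suppose that $\pair{S}{g^{-1}}=0$. For any $T$ we have $Cg^{-1}\pm T\ge0$ when $C$ is large, hence $\pair{S}{T}=0$. The converse is clear.
\end{proof}

\begin{corollary}
Let $g$ be a continuous $W^{1,2}$ metric such that $(M,d,m)$ is an $\RCD(K,n)$ space. Then $\KK\ge nK|M|$. The space is minimal in the sense of \cite{FHS}, that is $\KK=nK|M|$, if and only if $\Ric_g=Kg$ in distributions.
\end{corollary}

\begin{proof}
Assumption (B) holds, so $\KK=\pair{R_g}{1}$. Mondino and Ryborz \cite[Theorem 1]{MR} proved that, for a continuous $W^{1,2}$ metric, $\CD(K,n)$ implies $\Ric_g-Kg\ge0$ in distributions. Now apply Lemma \ref{lem:trace} with $h=-Kg$.
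\end{proof}

\section{Time dependent setting}\label{sec:time}
Let $(g_t)_{t\in I}$ be a family of metrics on an open interval $I$, with distances $d_t$ and volume measures $m_t$. Following \cite{FHS}, put
\[
\GA_s(t):=(12\pi s)^{-n/2}\iint e^{-\frac{d_{t+s}^2(x,y)}{12s}}\,m_t(dy)\,m_t(dx),
\]
and $\KK(t):=\liminf_{s\searrow0}\frac1s(\GA_0(t)-\GA_s(t))$.

\paragraph{Assumption:} The exponent satisfies $p\ge2$ and $p>n-1$. The map $t\mapsto g_t$ is continuous into the $W^{1,p}$ metrics, and differentiable as a map into $L^1$.

\begin{theorem}\label{thm:time}
For every $t\in I$ we have $\GA_0(t)=m_t(M)$ and
\[
\KK(t)=\pair{R_{g_t}}{1}+\frac12\int\tr_{g_t}(\partial_tg_t)\,dm_t .
\]
\end{theorem}

\begin{proof}
Write $m_t=\rho_s\,m_{t+s}$. The functions $\rho_s$ are uniformly bounded and tend to $1$ in $W^{1,2}$. Moreover $(\rho_s-1)/s\to-\frac12\tr_{g_t}\partial_tg_t$ in $L^1$. Let $k_s(x,y)$ be the Gaussian kernel in the definition of $\GA_s(t)$. By its symmetry,
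\begin{multline*}
\GA_s(t)=\int\rho_s^2\,dm_{t+s}-s\int\rho_s^2\,\gk_s^{g_{t+s}}\,dm_{t+s}\\
-\frac12\iint\big(\rho_s(x)-\rho_s(y)\big)^2k_s(x,y)\,m_{t+s}(dy)\,m_{t+s}(dx).
\end{multline*}
The first integral equals $\int\rho_s\,dm_t=m_t(M)-\frac s2\int\tr_{g_t}\partial_tg_t\,dm_t+o(s)$. The second converges to $\pair{R_{g_t}}{1}$ by Theorem \ref{thm:main}(ii). For the third we use $k_s\le Cs^{-n/2}\exp(-d_{g_0}^2/Cs)$ and, in charts, $\|\rho_s(\cdot+z)-\rho_s\|_{L^2}\le|z|\,\|\nabla\rho_s\|_{L^2}$. It is therefore at most $Cs\|\rho_s-1\|^2_{W^{1,2}}=o(s)$.
\end{proof}

Lemma \ref{lem:trace} with $h=\frac12\partial_tg_t$ now gives the following.

\begin{corollary}
Suppose that $\partial_tg_t+2\Ric_{g_t}\ge0$ in distributions for every $t\in I$. Then $\KK(t)\ge0$. Equality holds at time $t$ if and only if $\partial_tg_t=-2\Ric_{g_t}$ in distributions.
\end{corollary}

\addtocontents{toc}{\protect\setcounter{tocdepth}{1}}
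\begin{appendices}
\section{Proof of Proposition \ref{prop:ball}}\label{app:ball}
We compare the metric ball with the set of points that can be reached by short straight segments. The volume of this set gives the curvature term. The rest of the ball is controlled by the length that a geodesic can save over a segment.

By scaling we may assume $r=1$. Put $a=\sqrt\Lambda$, $b=10a^3$ and $C_0=4b$. We have $d(0,y)\le a|y|$ in the chart, and points outside $D_\tau$ have distance at least $\tau/a$ from $0$. In particular $B_1(x)\subset D_a$.

\paragraph{A maximal estimate}
Let $F=|\nabla g|\mathbf 1_{D_{2b}}$. For $1\le q<p$ put $\Mq F=(\mathsf M(F^q))^{1/q}$, where $\mathsf M$ is the Hardy--Littlewood maximal operator. We claim that
\begin{equation}\label{eq:max}
\int_0^b\fint_{D_\tau}(\Mq F)^2\,dy\,d\tau\le C\E .
\end{equation}
Let $\varphi(\rho)=(\fint_{D_\rho}F^p)^{2/p}$. Split $F$ into its parts inside and outside $D_{2\tau}$. The maximal theorem in $L^{p/q}$ for the first part, and H\"older's inequality for both, give
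\[
\fint_{D_\tau}(\Mq F)^2\le C\sup_{\rho\ge\tau}\varphi(\rho)\le C\int_\tau^\infty\varphi(\rho)\,\frac{d\rho}\rho .
\]
The second step uses $\varphi(\rho)\le C\varphi(\rho')$ for $\rho\le\rho'\le2\rho$. Since $\varphi(\rho)=(2b/\rho)^{2n/p}\varphi(2b)$ for $\rho\ge2b$, integration in $\tau$ yields the bound $C\int_0^{4b}\varphi\le C\E$. This proves \eqref{eq:max}.

Since $F\le\Mq F$ a.e., Fubini's theorem and \eqref{eq:max} also give
\begin{equation}\label{eq:weighted}
\int_{D_{2a}}|\nabla g|^2|y|^{1-n}\,dy\le C\E .
\end{equation}

\paragraph{The straight ball}
Put $h=g-\Id$, and $N(\theta)=\int_0^{2a}|\nabla g|(\tau\theta)\,d\tau$ for $\theta\in S^{n-1}$. By \eqref{eq:weighted} we have $\int N^2d\theta\le C\E$. For a.e.\ $\theta$, the function $\tau\mapsto h(\tau\theta)$ is absolutely continuous up to $\tau=0$. Its limit there is zero for a.e.\ $\theta$, because $\fint_{D_\tau}|h|\to0$. Thus $|h(\tau\theta)|\le N(\theta)$ for $\tau\le2a$.

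Let $L(\rho\theta)=\int_0^\rho|\theta|_{g(\tau\theta)}\,d\tau$ be the length of the segment from $0$ to $\rho\theta$. Define $\rho_\theta\in[1/a,a]$ by $L(\rho_\theta\theta)=1$, and let $S=\{\rho\theta:\rho<\rho_\theta\}$. We have
\[
|\theta|_g=1+\tfrac12h(\theta,\theta)+O(|h|^2),\qquad\sqrt{\det g}=1+\tfrac12\tr h+O(|h|^2).
\]
This gives first $|\rho_\theta-1|\le CN$, and then $\rho_\theta=1-\frac12\int_0^1h_{\tau\theta}(\theta,\theta)\,d\tau+O(N^2)$. Therefore
\[
\int_0^{\rho_\theta}\sqrt{\det g}\;\tau^{n-1}d\tau=\frac1n+\frac12\int_0^1\big(\tau^{n-1}\tr h-h(\theta,\theta)\big)\,d\tau+O(N^2).
\]
Put $W=\frac{\omega_n}{6(n+2)}w$. As in \cite{WW}, differentiation shows that on $D_1\setminus\{0\}$, with $\theta=y/|y|$,
\[
\nabla^2W-(\Delta W)\,\Id=\tfrac12\big(|y|^{1-n}\,\theta\otimes\theta-\Id\big).
\]
Integrating in $\theta$ and then by parts, we get
\begin{align*}
\omega_n-m(S)&=\int_{D_1}h_{ij}\big(\partial_i\partial_jW-\delta_{ij}\Delta W\big)\,dy+O(\E)\\
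&=-\int_{D_1}\big(\partial_ih_{ik}-\partial_k\tr h\big)\,\partial_kW\,dy+O(\E).
\end{align*}
There are no boundary terms: $\nabla W=0$ on $\partial D_1$, and the term on $\partial D_\eps$ is $O(\eps)$. Now
\[
|V^k-(\partial_ih_{ik}-\partial_k\tr h)|\le C|h|\,|\nabla h|,\qquad|Q|\le C|\nabla h|^2 .
\]
Also $W+|\nabla W|\le C|y|^{1-n}$, and $\int_{D_1}|h|\,|\nabla h|\,|y|^{1-n}dy\le\int N^2d\theta$. With \eqref{eq:weighted}, this shows that $\pair{R_g}{W}$ converges absolutely and that
\begin{equation}\label{eq:straight}
\omega_n-m(S)=\pair{R_g}{W}+O(\E).
\end{equation}

Consider the defect $e(y):=L(y)-d(0,y)$. Since $d(0,\cdot)$ is admissible, $e$ is nonnegative and nondecreasing along a.e.\ ray. Hence $S\subset B_1(x)$ up to a null set, and \eqref{eq:straight} gives the upper bound for $\kappa_1(x)$.

If $\rho\theta\in B_1(x)\setminus S$, then $\rho\le a$ and $1\le L(\rho\theta)<1+e(a\theta)$. These values of $\rho$ lie in an interval of length $a\,e(a\theta)$. Using the monotonicity of $e$ once more,
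\[
m(B_1(x)\setminus S)\le C\int_{S^{n-1}}e(a\theta)\,d\theta\le C\int_Ue(y)\,dy,\qquad U:=D_{2a}\setminus D_a .
\]
It remains to prove, under (A) or (B), that
\begin{equation}\label{eq:defect}
\int_Ue(y)\,dy\le C\E .
\end{equation}

\paragraph{Geodesics and segments}
In this step $g$ is continuous. Let $y\in U$ and $\ell_t=ty$, and assume that $g$ is absolutely continuous along $\ell$, with derivative given by $\nabla g$. Let $\gamma:[0,1]\to M$ be a minimizing geodesic from $0$ to $y$. Since $1\le d(0,y)\le2a^2$, it stays in $\overline{D_{2a^3}}$, and
\begin{equation}\label{eq:bilip}
a^{-1}|t-t'|\le|\gamma_t-\gamma_{t'}|\le2a^3|t-t'| .
\end{equation}
Put $\xi=\gamma-\ell$ and $\delta=\|\xi\|_\infty$, so that $\delta\le\|\dot\xi\|_{L^2}$. Suppose that a number $P$ satisfies
\begin{equation}\label{eq:P}
\int_0^1|\nabla g|(\ell_t)\,dt\le P,\qquad\int_0^1|g(\gamma_t)-g(\ell_t)|\,dt\le\delta P .
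\end{equation}
We claim that $e(y)\le CP^2$. The energies of the two curves satisfy $E(\ell)\ge L(y)^2$ and $E(\gamma)=d(0,y)^2\geq1$. Hence
\[
e(y)\le E(\ell)-E(\gamma)=-\int_0^1(g_\gamma-g_\ell)(\dot\gamma,\dot\gamma)\,dt-2\int_0^1g_\ell(y,\dot\xi)\,dt-\int_0^1g_\ell(\dot\xi,\dot\xi)\,dt .
\]
The first term is at most $C\delta P$. So is the second, after an integration by parts. The third is at most $-\delta^2/\Lambda$. Thus $e(y)\le C\delta P-\delta^2/\Lambda\le CP^2$, as claimed.

\paragraph{Proof of \eqref{eq:defect} under (A)}
Fix $q\in(n-1,p)$ and $\alpha$ with $\max(n-q,0)<\alpha<1$. Assume first that $g$ is smooth. We show that \eqref{eq:P} holds with
\[
P(y)=C\int_0^1\Mq F(ty)\,dt .
\]
Only the second inequality needs a proof, and we may assume $0<\delta\le4a^3$. Divide $[0,1]$ into $\lceil4a^3/\delta\rceil$ equal intervals; their length is comparable to $\delta$. For each such interval $I$, the sets $\gamma(I)$ and $\ell(I)$ lie in a ball $B\subset D_b$ of radius $2\delta$ centred on $\ell(I)$. Let $g_B$ be the mean of $g$ over $B$. For $z\in B$ we have
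\[
|g(z)-g_B|\le C\int_B|\nabla g(\zeta)|\,|z-\zeta|^{1-n}\,d\zeta .
\]
Since $q-n+\alpha>0$, H\"older's inequality gives
\[
|g(z)-g_B|^q\le C\delta^{q-n+\alpha}\int_B|\nabla g(\zeta)|^q\,|z-\zeta|^{-\alpha}\,d\zeta .
\]
Let $c$ be either $\gamma$ or $\ell$, and let $c_{t_*}$ be a point of $c(I)$ closest to $\zeta$. By \eqref{eq:bilip}, $|c_t-\zeta|\ge|t-t_*|/2a$ for $t\in I$. As $\alpha<1$, this yields $\fint_I|c_t-\zeta|^{-\alpha}dt\le C\delta^{-\alpha}$. Therefore
\[
\fint_I|g(c_t)-g_B|\,dt\le C\delta\Big(\fint_B|\nabla g|^q\Big)^{1/q}\le C\delta\inf_{t\in I}\Mq F(\ell_t).
\]
Adding the estimates for the two curves and summing over $I$, we obtain \eqref{eq:P}. So $e\le CP^2$ on $U$.

For general $g$, take smooth metrics $g^\eps\to g$ a.e.\ that agree on $D_b$ with the standard mollifications $\eta_\eps*g$. On $D_b$ we have $|\nabla g^\eps|^q\le\eta_\eps*F^q$, and $\mathsf M(\eta_\eps*F^q)\le C\,\mathsf M(F^q)$. The preceding argument thus gives $L_{g^\eps}(y)-d_{g^\eps}(0,y)\le CP(y)^2$, with $P$ defined by $g$. For a.e.\ $y$ we have $L_{g^\eps}(y)\to L(y)$. By \eqref{eq:usc}, it follows that $e\le CP^2$ a.e.\ on $U$. Finally, by \eqref{eq:max},
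\[
\int_UP^2\,dy\le C\int_0^1\fint_{D_{2at}}(\Mq F)^2\,dy\,dt\le C\E .
\]

\paragraph{Proof of \eqref{eq:defect} under (B)}
Here $p=2$, and we take $q=1$. For $z,z'\in\overline{D_{2a^3}}$ we have the pointwise Sobolev inequality
\[
|g(z)-g(z')|\le C|z-z'|\big(\mathsf MF(z)+\mathsf MF(z')\big),
\]
see \cite{Haj}. It holds for all such $z,z'$ because $g$ is continuous. Let $\Pi$ be the measure in \eqref{eq:mcp} for the set $U$; it exists because the radius before rescaling was small. For $\Pi$-a.e.\ $\gamma$, condition \eqref{eq:P} holds with $y=\gamma_1$ and
\[
P=C\int_0^1\big(\mathsf MF(\gamma_t)+\mathsf MF(t\gamma_1)\big)\,dt .
\]
By \eqref{eq:mcp} and \eqref{eq:bilip}, the images of $\Pi$ under $\gamma\mapsto\gamma_t$ and $\gamma\mapsto t\gamma_1$ have Lebesgue density at most $Ct^{-n}$, and they are concentrated on $D_{bt}$. Hence, by \eqref{eq:max},
\[
\int_Ue\,dy\le C\int P^2\,d\Pi\le C\int_0^1\fint_{D_{bt}}(\mathsf MF)^2\,dy\,dt\le C\E .
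\]
This completes the proof of the proposition.\qed

\section{Proof of Theorem \ref{thm:sharp}}\label{app:sharp}
For a continuous metric, $\GA_0=|M|$. Both $|M|$ and $\GA_s$ depend continuously on $g\in C^0$. So the sets
\[
\mathcal U_k:=\big\{g:\ |M|_g-\GA_s(g)<-ks\ \text{ for some }s\in(0,1/k)\big\},\qquad k\in\mathbb N,
\]
are open, and $\KK=-\infty$ on their intersection. By Baire's theorem it suffices to show that each $\mathcal U_k$ is dense. Smooth metrics are dense, so we fix a smooth $g$ and $\eps\in(0,\frac12)$, and look for an element of $\mathcal U_k$ within distance $C(g)\eps$ of $g$. The hypothesis on $p$ leaves two cases.

\subsection{Case $n\ge3$ and $p\le n-1$}
As $s\searrow0$, we have $e^{n\eps}\GA_{e^{2\eps}s}(g)\to e^{n\eps}|M|_g$. So we can fix $s<1/k$ with
\begin{equation}\label{eq:choice}
|M|_g-e^{n\eps}\GA_{e^{2\eps}s}(g)<-ks .
\end{equation}
For $\eta\in(0,1)$ choose a finite $\eta$-dense subset of $(M,g)$, and join each pair of its points by a minimizing geodesic. The union $\Sigma$ of these geodesics is compact and has finite length. Hence it has zero $(n-1)$-capacity \cite[Section 4.7]{EG}. Thus there is $\zeta\in C^\infty(M,[0,1])$ with $\zeta=1$ on $\Sigma$ and $\|\zeta\|_{W^{1,n-1}}<\eta$.

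The metric $g_\eta=e^{-2\eps\zeta}g$ lies within distance $C(g)\eps$ of $g$ in $C^0\cap W^{1,p}$. Travelling along $\Sigma$, we find
\[
e^{-\eps}d_g\le d_{g_\eta}\le e^{-\eps}d_g+4\eta .
\]
As $\eta\to0$, the density of $\vol_{g_\eta}$ with respect to $\vol_g$ tends to $1$ in $L^1$. Therefore $|M|_{g_\eta}\to|M|_g$ and $\GA_s(g_\eta)\to e^{n\eps}\GA_{e^{2\eps}s}(g)$. By \eqref{eq:choice}, $g_\eta\in\mathcal U_k$ for small $\eta$.

\subsection{Case $n=2$ and $p<2$}
Freezing the coefficients of $g$ near a point is an arbitrarily small perturbation in $C^0\cap W^{1,p}$. So we may assume that $g$ is Euclidean on a coordinate disc.

Let $\hat g$ be a smooth non-flat metric on $\R^2$ that equals $\Id$ outside $D_1$ and satisfies $|\hat g-\Id|<\eps$. Put $\hat I(r)=\int_{\R^2}\kappa_r^{\hat g}\,d\vol_{\hat g}$. On a smooth surface, Gray's expansion \cite{Gray} reads
\[
\kappa_r=R-\frac{R^2-3\Delta R}{60}\,r^2+O(r^4).
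\]
The integrals of $R_{\hat g}$ and $\Delta R_{\hat g}$ vanish, the former by Gauss--Bonnet. Hence
\[
\hat I(r)=-\frac{r^2}{60}\int R_{\hat g}^2\,d\vol_{\hat g}+O(r^4).
\]
Moreover $\hat I$ is bounded, because $\kappa^{\hat g}_r$ vanishes outside $D_{C(1+r)}$ and is at most $Cr^{-2}$ in absolute value. So we can fix a small $s_0>0$ with
\[
c:=\int_0^\infty\hat I(\lambda\sqrt{s_0})\,\nu(d\lambda)<0 .
\]

Choose $N$ with $4\pi\chi(M)+Nc<-k$, and fix $N$ distinct points $x_i$ in the flat disc. For small $\rho$, let $g_\rho$ equal $\hat g((\cdot-x_i)/\rho)$ on each disc $x_i+D_\rho$, and equal $g$ elsewhere. Then $g_\rho$ is $C(g)\eps$-close to $g$ in $C^0$. Also $g_\rho\to g$ in $W^{1,p}$ as $\rho\to0$, since $\|\nabla(g_\rho-g)\|_{L^p}^p$ is a constant multiple of $N\rho^{2-p}$.

There is $r_1>0$ such that, for $r\le r_1$ and small $\rho$, a ball of radius $r$ meets at most one of the small discs, and then lies in the flat disc. By scaling,
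\[
\int\kappa_r^{g_\rho}\,d\vol_{g_\rho}=\int\kappa^g_r\,d\vol_g+N\hat I(r/\rho)\qquad(r\le r_1).
\]
For $r\ge r_1$ the left-hand side is bounded uniformly in $\rho$. Take $s=s_0\rho^2$. By \eqref{eq:avg} and dominated convergence,
\[
\frac{|M|_{g_\rho}-\GA_s(g_\rho)}s\longrightarrow4\pi\chi(M)+Nc<-k\qquad\text{as }\rho\to0 .
\]
Thus $g_\rho\in\mathcal U_k$ for small $\rho$.\qed
\end{appendices}

\begin{thebibliography}{99}
\bibitem{Bur} A.~Y. Burtscher. Length structures on manifolds with continuous Riemannian metrics. \emph{New York J. Math.}, 21:273--296, 2015.
\bibitem{CDL} G.~Crippa and C.~De Lellis. Estimates and regularity results for the DiPerna--Lions flow. \emph{J. Reine Angew. Math.}, 616:15--46, 2008.
\bibitem{DLX} C.~Dong, Y.~Li, and K.~Xu. $W^{1,p}$-metrics and conformal metrics with $L^{n/2}$-bounded scalar curvature. arXiv:1907.12464.
\bibitem{EG} L.~C. Evans and R.~F. Gariepy. \emph{Measure Theory and Fine Properties of Functions}. CRC Press, 1992.
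\bibitem{FHS} M.~Flaim, E.~Hupp, and K.-T. Sturm. Gaussian volume functional, integral scalar curvature, and minimal super-Ricci flows. arXiv:2603.18942.
\bibitem{GT} R.~Geroch and J.~Traschen. Strings and other distributional sources in general relativity. \emph{Phys. Rev. D}, 36:1017--1031, 1987.
\bibitem{Gray} A.~Gray. The volume of a small geodesic ball of a Riemannian manifold. \emph{Michigan Math. J.}, 20:329--344, 1973.
\bibitem{Haj} P.~Haj\l asz. Sobolev spaces on an arbitrary metric space. \emph{Potential Anal.}, 5:403--415, 1996.
\bibitem{KLP} V.~Kapovitch, A.~Lytchak, and A.~Petrunin. Metric-measure boundary and geodesic flow on Alexandrov spaces. \emph{J. Eur. Math. Soc.}, 23:29--62, 2021.
\bibitem{LL} D.~A. Lee and P.~G. LeFloch. The positive mass theorem for manifolds with distributional curvature. \emph{Comm. Math. Phys.}, 339:99--120, 2015.
\bibitem{LNN} M.-C. Lee, A.~Naber, and R.~Neumayer. $d_p$-convergence and $\epsilon$-regularity theorems for entropy and scalar curvature lower bounds. \emph{Geom. Topol.}, 27:227--350, 2023.
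\bibitem{LM} P.~G. LeFloch and C.~Mardare. Definition and stability of Lorentzian manifolds with distributional curvature. \emph{Port. Math.}, 64:535--573, 2007.
\bibitem{MR} A.~Mondino and V.~Ryborz. On the equivalence of distributional and synthetic Ricci curvature lower bounds. arXiv:2402.06486.
\bibitem{Ohta} S.~Ohta. On the measure contraction property of metric measure spaces. \emph{Comment. Math. Helv.}, 82:805--828, 2007.
\bibitem{Raj} T.~Rajala. Interpolated measures with bounded density in metric spaces satisfying the curvature-dimension conditions of Sturm. \emph{J. Funct. Anal.}, 263:896--924, 2012.
\bibitem{WW} C.~Wang and Z.~Wang. Distributional scalar curvature and small ball volumes. arXiv:2611.39757.
\end{thebibliography}

\end{document}
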